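\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\widehat{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\acal}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\begin{document}

\title[A short proof of the boundary energy estimate]{A short proof of the boundary energy estimate for stable solutions to semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Erneta's energy estimate for stable solutions of $-Lu=f(u)$ in a half-ball. Here $L$ is uniformly elliptic, with Lipschitz leading coefficients and bounded drift, and $f$ is nonnegative and nondecreasing. The estimate bounds the $L^{2+\gamma}$ norm of the gradient, up to the flat boundary, by the $L^1$ norm of the solution. All our test functions vanish on the boundary, so no surface integral has to be controlled. The proof takes place at a single scale and uses no interior estimate. It gives $\gamma=2/(n-1)$ and requires only two weak derivatives of $u$. It also yields the global estimate in $C^{1,1}$ domains without assuming $f$ to be convex.
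\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and let $f\in C^1(\R)$. This note concerns solutions of
\begin{equation}\label{eq:pde}
-Lu=f(u)\quad\text{in }\Omega,\qquad L=a_{ij}(x)\partial_{ij}+b_i(x)\partial_i,
\end{equation}
that vanish on all or part of $\partial\Omega$. We assume that they are stable, in the sense that the linearized operator $L+f'(u)$ has a positive supersolution.

Our aim is to give a simple proof that such solutions satisfy an energy bound independent of $f$. For $L=\Delta$ in $C^3$ domains, this bound is due to Cabr\'e, Figalli, Ros-Oton, and Serra~\cite{CFRS}. Cabr\'e~\cite{CabreQuant,CabreRadial} later simplified part of their argument, for flat boundaries, by means of a new interpolation inequality. Building on these works and on his interior estimates~\cite{ErnetaInt}, Erneta~\cite{Erneta} proved the bound in half-balls for Lipschitz $a_{ij}$, with a constant that involves no derivative of $b_i$. This is the theorem we reprove. As far as we know, the proof in~\cite{Erneta} is the only one available in this generality.

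Interest in these bounds goes back to Brezis and V\'azquez~\cite{BV}, who asked whether the extremal solution of the Gelfand problem always lies in $W^{1,2}_0$. Nedev~\cite{Nedev} proved this for $n\le5$, Villegas~\cite{Villegas} for $n=6$, and the estimate of~\cite{CFRS} settled all dimensions. Recently, Huang, Zhou, and Zou~\cite{HZZ} obtained interior estimates for the Laplacian that allow $f$ to change sign. They reach the exponent $2n/(n-1)$ that appears below, and larger ones as well. They also announce a forthcoming study of the boundary case, which we have not seen.

\subsection{Main results}

The matrix $A(x)=(a_{ij}(x))$ is taken to be symmetric, with
\begin{equation}\label{eq:coeffs}
c_0|p|^2\le A(x)p\cdot p\le C_0|p|^2\ \text{ for } p\in\R^n,\qquad
a_{ij}\in C^{0,1}(\overline\Omega),\qquad b_i\in L^\infty(\Omega),
\end{equation}
where $c_0>0$. We put $|p|_A^2=A(x)p\cdot p$ and $\bb_i=b_i-\partial_ka_{ki}\in L^\infty(\Omega)$, so that $Lu=\dv(A\nabla u)+\bb\cdot\nabla u$. As in~\cite{Erneta}, a solution of~\eqref{eq:pde} is \emph{stable} if some $\varphi\in W^{2,n}_{\rm loc}(\Omega)$ satisfies
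\begin{equation}\label{eq:stable}
\varphi>0\ \text{ in }\Omega,\qquad L\varphi+f'(u)\varphi\le0\ \text{ a.e. in }\Omega.
\end{equation}
We write $B_\rho^+=B_\rho\cap\{x_n>0\}$ and $\partial^0B_\rho^+=\partial B_\rho^+\cap\{x_n=0\}$. When $n=1$, exponents with denominator $n-1$ are read as $\infty$.

\begin{theorem}\label{thm:main}
Let $L$ satisfy~\eqref{eq:coeffs} in $B_1^+\subset\R^n$, and let $f\in C^1(\R)$ be nonnegative and nondecreasing. Suppose that $u\in C^1(\overline{B_1^+})\cap W^{2,2}(B_1^+)$ is a nonnegative stable solution of $-Lu=f(u)$ a.e. in $B_1^+$ that vanishes on $\partial^0B_1^+$.

Then
\[
\|\nabla u\|_{L^{\frac{2n}{n-1}}(B_{1/2}^+)}\le C\|u\|_{L^1(B_1^+)},
\]
where $C$ depends only on $n$, $c_0$, $C_0$, $\|\nabla a_{ij}\|_{L^\infty(B_1^+)}$, and $\|b_i\|_{L^\infty(B_1^+)}$.
\end{theorem}

\begin{remark}
Theorem~1.1 of~\cite{Erneta} is this statement with an exponent $2+\gamma(n)>2$, under the further hypotheses that $b_i\in C^0(\overline{B_1^+})$ and that $u\in W^{3,p}(B_1^+)$ for some $p>n$. Such a $u$ lies in $C^2(\overline{B_1^+})$, so that result is contained in Theorem~\ref{thm:main}. The proof in~\cite{Erneta} allows any $\gamma<4/(3n-2)$, while here $\gamma=2/(n-1)$.
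\end{remark}

Stability is used only once, through the inequality
\begin{equation}\label{eq:stab}
\int_\Omega f'(u)\xi^2\le\int_\Omega\big|\nabla\xi-\tfrac12\xi A^{-1}\bb\big|_A^2
\qquad\text{for all }\xi\in W^{1,2}_0(\Omega).
\end{equation}
It is taken from~\cite{ErnetaInt}, and Appendix~\ref{app:stab} contains its short derivation.

As in all the works above, the heart of the matter is a Hessian estimate. To state it, we write $x=(x',x_n)$ and fix
\[
\eta(x):=\big(\tfrac34-|x'|-x_n\big)_+,\qquad m:=3n+2.
\]
Let $\acal:=\big(|D^2u|^2-|\nabla|\nabla u||^2\big)^{1/2}$ be the quantity of Sternberg and Zumbrun~\cite{SZ}. We compare the three finite integrals
\[
E:=\int_{B_1^+}|\nabla u|^2\eta^m,\qquad
H:=\int_{B_1^+}|\nabla u||D^2u|\,\eta^{m+1},\qquad
S:=\int_{B_1^+}\acal^2\eta^{m+2}.
\]

\begin{theorem}\label{thm:hess}
Let $L$, $f$, and $u$ be as in Theorem~\ref{thm:main}.

Then
\begin{equation}\label{eq:SZ}
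S\le C(H+E)
\end{equation}
and
\begin{equation}\label{eq:HE}
H\le CE,
\end{equation}
where $C$ depends on the same quantities as in Theorem~\ref{thm:main}.
\end{theorem}

The proof rests on the function and the vector field
\begin{equation}\label{eq:cT}
\cc:=|\nabla u|-u_n,\qquad T:=\nabla u+\big(u_n-2|\nabla u|\big)e_n,
\end{equation}
where $u_k=\partial_ku$. Both vanish on $\partial^0B_1^+$, and $T\cdot\nabla u=\cc^2$. Testing the differentiated equation with $T$ therefore produces the same term $f'(u)\cc^2$ as testing~\eqref{eq:stab} with $\cc$, and comparing the two gives~\eqref{eq:SZ}. To reach~\eqref{eq:HE}, we test the equation itself with $\cc$ and with $u$. Theorem~\ref{thm:main} then follows from one more integration by parts and the inequalities of Sobolev and H\"older.

Several ingredients come from~\cite{CFRS}: the use of $\cc$ in the stability inequality, the role of $\int|\nabla u||D^2u|$, the bound $\int_0^uf\le uf(u)$, and the field $|\nabla u|\nabla u$ of Section~\ref{sec:energy}. Lemma~\ref{lem:point} is a variable-coefficient form of an observation that is implicit in~\cite{CFRS} and stated in~\cite[Lemma~2.1]{HZZ}.

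The simplification has three sources, which we have not found in earlier proofs.
\begin{itemize}
\item The field $T$ replaces the computation of $\cc\,(L+f'(u))\cc$. This removes the third derivatives, the regularization of $|\nabla u|$, and Hopf's lemma.
\item Testing the equation with $\cc$ creates no surface integral and requires no freezing of the coefficients. This removes the Pohozaev estimate for $\int_{\partial^0B_1^+}|\nabla u|^2$, the smallness condition on the coefficients, and the first use of Simon's absorption lemma in~\cite{Erneta}.
\item The powers of $\eta$ are matched so that every error is absorbed in the same half-ball. This removes the second use of Simon's lemma, the interpolation on cubes, the coverings, and the appeal to the interior theory of~\cite{ErnetaInt}.
\end{itemize}

Since two derivatives of $u$ suffice, the same computations can be made directly in a $C^{1,1}$ domain. The next result was proved in~\cite{ErnetaHolder}, with an exponent $2+\gamma(n)$, for convex $f$ and continuous $b_i$. Those two hypotheses served an approximation procedure that is not needed here.

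\begin{theorem}\label{thm:global}
Let $\Omega\subset\R^n$ be a bounded $C^{1,1}$ domain, let $L$ satisfy~\eqref{eq:coeffs}, and let $f\in C^1(\R)$ be nonnegative and nondecreasing. Suppose that $u\in C^0(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ is a nonnegative stable solution of~\eqref{eq:pde} that vanishes on $\partial\Omega$.

Then
\[
\|\nabla u\|_{L^{\frac{2n}{n-1}}(\Omega)}\le C\|u\|_{L^1(\Omega)},
\]
where $C$ depends only on $\Omega$, $n$, $c_0$, $C_0$, $\|\nabla a_{ij}\|_{L^\infty(\Omega)}$, and $\|b_i\|_{L^\infty(\Omega)}$.
\end{theorem}

\subsection{Outline of the article}
Theorem~\ref{thm:hess} is proved in Section~\ref{sec:hess}. In Section~\ref{sec:energy} we deduce Theorem~\ref{thm:main} and then adapt the argument to Theorem~\ref{thm:global}. Appendix~\ref{app:stab} derives~\eqref{eq:stab}.

\section{Weighted Hessian estimates}\label{sec:hess}

Integrals are taken over $B_1^+$, and pointwise relations hold almost everywhere. Constants $C$ depend only on the quantities listed in Theorem~\ref{thm:main}, and $O(X)$ is a term of norm at most $CX$. Superscripts denote components of vector fields.

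In $B_1^+$ we have $|x|\le|x'|+x_n\le\sqrt2|x|$. Hence $\eta=0$ for $|x|\ge\frac34$, and $\eta\ge\frac34-\frac1{\sqrt2}>0$ in $B_{1/2}^+$. Moreover,
\begin{equation}\label{eq:eta}
0\le\eta\le1,\qquad|\nabla(\eta^j)|\le\sqrt2\,j\,\eta^{j-1},\qquad\partial_n(\eta^j)=-j\,\eta^{j-1}\qquad(j\ge2).
\end{equation}

The function $\cc$ and the field $T$ in~\eqref{eq:cT} are Lipschitz functions of $\nabla u$. They belong to $C^0(\overline{B_1^+})\cap W^{2,2-1}(B_1^+)=C^0(\overline{B_1^+})\cap H^1(B_1^+)$, where the first index is the integrability and the second the order; from here on we write this Sobolev space as $W^{1,2}$. They satisfy
\begin{equation}\label{eq:size}
|\cc|+|T|\le C|\nabla u|,\qquad|\nabla\cc|+|DT|\le C|D^2u|.
\end{equation}
Since $u\ge0$ vanishes on $\partial^0B_1^+$, we have $\nabla u=|\nabla u|e_n$ there, and so $\cc=0$ and $T=0$ there. Thus the product of $u$, $\cc$, or $T^k$ with $\eta^j$, $j\ge1$, lies in $W^{1,2}_0(B_1^+)$. This justifies all the test functions below.

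Set $\nu=\nabla u/|\nabla u|$ where $\nabla u\ne0$, and $\nu=e_n$ elsewhere. As $D^2u=0$ a.e. on $\{\nabla u=0\}$, we have a.e. in $B_1^+$
\begin{equation}\label{eq:nu}
|\nu|=1,\qquad\nabla u=|\nabla u|\nu,\qquad\nabla|\nabla u|=D^2u\,\nu=\sum_k\nu^k\nabla u_k.
\end{equation}

Finally, for every $\psi\in W^{1,2}_0(B_1^+)$ and $k=1,\dots,n$,
\begin{align}
\int f(u)\psi&=\int A\nabla u\cdot\nabla\psi-\int(\bb\cdot\nabla u)\psi,\label{eq:weak}\\
\int f'(u)u_k\psi&=\int(A\nabla u_k+G_k)\cdot\nabla\psi,\label{eq:weakdiff}
\end{align}
where $G_k:=(\partial_kA)\nabla u+(\bb\cdot\nabla u)e_k=O(|\nabla u|)$. The first identity is the equation in weak form. For the second, take $\psi\in C_c^\infty(B_1^+)$, apply~\eqref{eq:weak} to $-\partial_k\psi$, integrate by parts in $x_k$ except in the drift term, and conclude by density.

\begin{proof}[Proof of \eqref{eq:SZ} in Theorem~\ref{thm:hess}]
Take $\psi=T^k\eta^{m+2}$ in~\eqref{eq:weakdiff} and sum over $k$. By~\eqref{eq:eta} and~\eqref{eq:size}, the terms containing $G_k$ or $\nabla\eta$ are $O(H+E)$. Since $T\cdot\nabla u=\cc^2$, we get
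\begin{equation}\label{eq:one}
\int f'(u)\cc^2\eta^{m+2}=\int\sum_kA\nabla u_k\cdot\nabla T^k\,\eta^{m+2}+O(H+E).
\end{equation}
Next, take $\xi=\cc\,\eta^{m/2+1}$ in~\eqref{eq:stab}. Here
\[
\nabla\xi-\tfrac12\xi A^{-1}\bb=\eta^{m/2+1}\nabla\cc+O\big(|\nabla u|\eta^{m/2}\big),
\]
so expanding the square gives
\begin{equation}\label{eq:two}
\int f'(u)\cc^2\eta^{m+2}\le\int|\nabla\cc|_A^2\,\eta^{m+2}+C(H+E).
\end{equation}

We now compare the two integrands. By~\eqref{eq:cT},
\begin{align*}
\sum_kA\nabla u_k\cdot\nabla T^k&=\sum_k|\nabla u_k|_A^2+|\nabla u_n|_A^2-2A\nabla u_n\cdot\nabla|\nabla u|,\\
|\nabla\cc|_A^2&=\big|\nabla|\nabla u|\big|_A^2+|\nabla u_n|_A^2-2A\nabla u_n\cdot\nabla|\nabla u|.
\end{align*}
Therefore
\begin{equation}\label{eq:key}
\sum_kA\nabla u_k\cdot\nabla T^k-|\nabla\cc|_A^2=\sum_k|\nabla u_k|_A^2-\big|\nabla|\nabla u|\big|_A^2.
\end{equation}
By~\eqref{eq:nu}, the right-hand side equals
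\[
\sum_k\big|\nabla u_k-\nu^k\nabla|\nabla u|\big|_A^2\ge c_0\sum_k\big|\nabla u_k-\nu^k\nabla|\nabla u|\big|^2=c_0\acal^2.
\]
Together with~\eqref{eq:one} and~\eqref{eq:two}, this proves $c_0S\le C(H+E)$.
\end{proof}

The function $\acal$ controls all second derivatives except one, and the equation supplies the missing one.

\begin{lemma}\label{lem:point}
Almost everywhere in $B_1^+$,
\begin{align}
|D^2u|&\le C\big(f(u)+\acal+|\nabla u|\big),\label{eq:pt1}\\
A\nabla u\cdot\nabla\cc&=-f(u)\,\cc+O\big(\acal|\nabla u|+|\nabla u|^2\big).\label{eq:pt2}
\end{align}
\end{lemma}

\begin{proof}
Fix a point and an orthonormal basis whose last vector is $\nu$. In this basis, $\acal^2=|D^2u|^2-|D^2u\,\nu|^2$ is the sum of the squares of the entries of $D^2u$ outside the last column. Since $D^2u$ is symmetric,
\[
D^2u=u_{\nu\nu}\,\nu\otimes\nu+O(\acal),\qquad u_{\nu\nu}:=D^2u\,\nu\cdot\nu.
\]
The equation then reads $-f(u)=|\nu|_A^2u_{\nu\nu}+O(\acal+|\nabla u|)$. Hence
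\[
D^2u=-f(u)\,\frac{\nu\otimes\nu}{|\nu|_A^2}+O(\acal+|\nabla u|).
\]
As $f\ge0$, this gives~\eqref{eq:pt1}. For~\eqref{eq:pt2}, insert the same formula into
\[
A\nabla u\cdot\nabla\cc=|\nabla u|\,A\nu\cdot D^2u\,(\nu-e_n).
\]
The main term is $-f(u)|\nabla u|\,\nu\cdot(\nu-e_n)=-f(u)\,\cc$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:HE} in Theorem~\ref{thm:hess}]
By the Cauchy--Schwarz inequality, $\int\acal|\nabla u|\eta^{m+1}\le\sqrt{SE}$. Multiply~\eqref{eq:pt1} by $|\nabla u|\eta^{m+1}$, integrate, and write $|\nabla u|=\cc+u_n$ in the term containing $f$. This gives
\begin{equation}\label{eq:split}
H\le C\Big(\int f(u)\,\cc\,\eta^{m+1}+\int f(u)\,u_n\,\eta^{m+1}+\sqrt{SE}+E\Big).
\end{equation}
We bound the two integrals in turn.

\step{1}{We show that $\int f(u)\,\cc\,\eta^{m+1}\le C(\sqrt{SE}+E)$.}

Take $\psi=\cc\,\eta^{m+1}$ in~\eqref{eq:weak} and use~\eqref{eq:pt2}:
\begin{align*}
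\int f(u)\,\cc\,\eta^{m+1}&=\int A\nabla u\cdot\nabla\cc\;\eta^{m+1}+O(E)\\
&=-\int f(u)\,\cc\,\eta^{m+1}+O(\sqrt{SE}+E).
\end{align*}
The integral has reappeared with the opposite sign, and the claim follows.

\step{2}{We show that $\int f(u)\,u_n\,\eta^{m+1}\le CE$.}

We first need a Hardy inequality for $U:=\int u^2\eta^{m-2}$. By~\eqref{eq:eta},
\[
(m-1)U=-\int u^2\,\partial_n(\eta^{m-1})=2\int u\,u_n\,\eta^{m-1}\le2\sqrt{UE},
\]
so $U\le E$. Now let $F(t)=\int_0^tf$. Then $F(u)$ vanishes on $\partial^0B_1^+$, and $F(u)\le uf(u)$ because $u\ge0$ and $f$ is nondecreasing. Integrating by parts in $x_n$,
\[
\int f(u)\,u_n\,\eta^{m+1}=(m+1)\int F(u)\,\eta^m\le(m+1)\int f(u)\,u\,\eta^m.
\]
Finally, \eqref{eq:weak} with $\psi=u\eta^m$ gives
\[
\int f(u)\,u\,\eta^m\le CE+C\int u|\nabla u|\,\eta^{m-1}\le CE+C\sqrt{UE}\le CE.
\]

\step{3}{Conclusion.}

By~\eqref{eq:split}, Steps 1 and 2, and~\eqref{eq:SZ},
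\[
H\le C\sqrt{SE}+CE\le C\sqrt{(H+E)E}+CE\le\tfrac12H+CE.
\]
Since $H$ is finite, \eqref{eq:HE} follows.
\end{proof}

\section{\texorpdfstring{Boundary $W^{1,2n/(n-1)}$ estimate}{Boundary gradient estimate}}\label{sec:energy}

From~\eqref{eq:HE} we obtain weighted bounds for $\nabla u$ in $L^{2n/(n-1)}$ and in $L^1$, both in terms of $E$. Interpolating between them bounds $E$ itself. The choice $m+1=3(n+1)$ makes the weights agree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda>0$, the function $u/\lambda$ satisfies the same hypotheses, with nonlinearity $f(\lambda\,\cdot)/\lambda$ and the same $\varphi$. The case $u\equiv0$ is trivial, so we may assume $\|u\|_{L^1(B_1^+)}=1$. Set
\[
w:=|\nabla u|^2\eta^{m+1},\qquad v:=|\nabla u|\,\eta^{n+1}.
\]

\step{1}{We show that $\|w\|_{L^{n/(n-1)}}\le CE$.}

By the Sobolev inequality in $B_1^+$ and~\eqref{eq:HE},
\[
\|w\|_{L^{n/(n-1)}}\le C\int\big(|\nabla w|+w\big)\le C(H+E)\le CE.
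\]

\step{2}{We show that $\|v\|_{L^1}\le CE^{1/3}$.}

The function $u/(1+u)$ takes values in $[0,1]$, vanishes on $\partial^0B_1^+$, and has gradient $\nabla u/(1+u)^2$. Since $v^3=|\nabla u|^3\eta^{m+1}$, an integration by parts and~\eqref{eq:HE} give
\[
\int\frac{v^3}{(1+u)^2}=-\int\frac{u}{1+u}\,\dv\big(\eta^{m+1}|\nabla u|\nabla u\big)\le C(H+E)\le CE.
\]
By H\"older's inequality and the normalization of $u$,
\[
\int v\le\Big(\int\frac{v^3}{(1+u)^2}\Big)^{1/3}\Big(\int(1+u)\Big)^{2/3}\le CE^{1/3}.
\]

\step{3}{Conclusion.}

We have $|\nabla u|^2\eta^m=w^{\frac n{n+1}}v^{\frac2{n+1}}$. H\"older's inequality with exponents $\frac{n+1}{n-1}$ and $\frac{n+1}2$, followed by Steps 1 and 2, yields
\[
E\le\|w\|_{L^{n/(n-1)}}^{\frac n{n+1}}\,\|v\|_{L^1}^{\frac2{n+1}}\le CE^{\frac{3n+2}{3n+3}}.
\]
Hence $E\le C$, and Step 1 gives $\|w\|_{L^{n/(n-1)}}\le C$. Since $\eta\ge\frac34-\frac1{\sqrt2}$ in $B_{1/2}^+$, we conclude that $\|\nabla u\|_{L^{2n/(n-1)}(B_{1/2}^+)}\le C$.
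\end{proof}

We end with the global estimate, for which no cut-off is needed.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We use two facts from the linear theory, valid under~\eqref{eq:coeffs} in a bounded $C^{1,1}$ domain~\cite[Theorems~9.15 and~9.5]{GT}. For $h\in L^p(\Omega)$ with $1<p<\infty$, the equation $Lz=h$ has a solution in $W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$. Moreover, the Dirichlet problem has at most one solution in $C^0(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$. Taking $h=-f(u)$ and $p=n+1$, we obtain $u\in C^1(\overline\Omega)\cap W^{2,2}(\Omega)$.

The inner unit normal of $\partial\Omega$ is Lipschitz. Extend it to a Lipschitz vector field $N$ on $\overline\Omega$, and put
\[
u_N:=N\cdot\nabla u,\qquad\cc:=|\nabla u|-u_N,\qquad T:=\nabla u+\big(u_N-2|\nabla u|\big)N.
\]
Again $T\cdot\nabla u=\cc^2$. On $\partial\Omega$ we have $\nabla u=|\nabla u|N$, so $\cc$ and $T$ vanish there. We repeat Section~\ref{sec:hess} with $\eta\equiv1$ and with integrals over $\Omega$, letting constants depend on $\Omega$.

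Since $\nabla u_N=D^2u\,N+O(|\nabla u|)$, the second bound in~\eqref{eq:size} gains a term $C|\nabla u|$, and~\eqref{eq:key} holds up to $O(|\nabla u||D^2u|+|\nabla u|^2)$. These changes contribute $O(H+E)$, so~\eqref{eq:SZ} still holds. Also $\nabla\cc=D^2u\,(\nu-N)+O(|\nabla u|)$, so Lemma~\ref{lem:point} holds as stated.

In the proof of~\eqref{eq:HE}, replace $u_n$ by $u_N$. Only Step 2 changes, and it becomes
\[
\int_\Omega f(u)\,u_N=-\int_\Omega F(u)\dv N\le C\int_\Omega f(u)\,u\le CE.
\]
Here we used $0\le F(u)\le uf(u)$, then~\eqref{eq:weak} with $\psi=u$ and Poincar\'e's inequality. Thus $H\le CE$. The proof of Theorem~\ref{thm:main}, with $\Omega$ in place of $B_1^+$ and $\eta\equiv1$, now gives the result.
\end{proof}

\appendix

\section{The integral form of stability}\label{app:stab}

We derive~\eqref{eq:stab} from~\eqref{eq:stable}, following~\cite{ErnetaInt}. By Sobolev embedding, $\varphi$ is continuous and $\nabla\varphi\in L^q_{\rm loc}(\Omega)$ for every $q<\infty$. Let $\xi\in C_c^\infty(\Omega)$ and put
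\[
X:=\xi\,\frac{\nabla\varphi}{\varphi},\qquad Y:=\nabla\xi-\tfrac12\xi A^{-1}\bb.
\]
Multiplying the inequality in~\eqref{eq:stable} by $\xi^2/\varphi$ and integrating by parts, we find
\begin{align*}
\int_\Omega f'(u)\xi^2&\le\int_\Omega\Big(A\nabla\varphi\cdot\nabla\frac{\xi^2}{\varphi}-\frac{\xi^2}{\varphi}\,\bb\cdot\nabla\varphi\Big)\\
&=\int_\Omega\big(2AX\cdot Y-|X|_A^2\big)\le\int_\Omega|Y|_A^2.
\end{align*}
Since $f'(u)$ and $\bb$ are bounded, the inequality extends by density to all $\xi\in W^{1,2}_0(\Omega)$.

\end{document}
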